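\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\renewcommand\Im{\operatorname{Im}}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\e{\mathrm e}
\newcommand\cE{\mathcal E}
\newcommand\La{\Lambda}
\newcommand\eps{\varepsilon}
\newcommand\vphi{\varphi}
\newcommand\bg{\overline{\gamma}}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
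\newcommand{\scal}[1]{\left\langle #1 \right\rangle}
\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\pa}[1]{\left( #1 \right)}

\begin{document}

\title[The orthogonality catastrophe for excited states]{The orthogonality catastrophe for excited states of the Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the strength of the orthogonality catastrophe for highly excited states of free fermions in the Anderson model. We add a potential at one site of a discrete torus of side $L$ and compare a many-fermion eigenstate with its adiabatic continuation. For an eigenstate sampled at positive temperature we prove that the overlap is $\exp(-(c+o(1))L^{d+1})$, and we compute $c$. The formula holds in every dimension and at every disorder. The constant $c$ is positive with probability one as soon as a band of exponentially localized states is partially occupied. This proves the prediction of Khemani, Nandkishore and Sondhi that excited states of an Anderson insulator undergo a catastrophe with probability one, and shows that the overlap is smaller than every exponential of the volume.
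\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The Anderson model \cite{An1} describes an electron in a disordered crystal by the random Schr\"odinger operator $H=-\Delta+V_\omega$ on $\ell^2(\Z^d)$ (see Definition~\ref{defAnd}). Let $H_L$ be its restriction to a torus of side $L$, and let $H_L'=H_L+\tau\Pi$, where $\Pi$ is the projection onto one site and $\tau>0$ is the strength of an impurity. List the eigenfunctions $\psi_j$ of $H_L$ and $\psi_j'$ of $H'_L$ in order of increasing energy. An eigenstate of noninteracting fermions is a Slater determinant $\bigwedge_{j\in J}\psi_j$, where $J$ is a set of indices. If the impurity is switched on adiabatically, this state becomes $\bigwedge_{j\in J}\psi'_j$. The overlap of the two states is
\[
S_L(J)=\abs{\det\pa{\scal{\psi_j,\psi_k'}}_{j,k\in J}}.
\]
One speaks of an orthogonality catastrophe when $S_L(J)\to0$ as $L\to\infty$.

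Anderson \cite{An2} found that for the ground state of a metal the overlap decays as a power of $L$. Power law upper bounds were proved in \cite{GKM,GKMO}, and the exact power for a point impurity was obtained in \cite{Ge}. No catastrophe was expected in an Anderson insulator, since distant eigenfunctions hardly feel the impurity (see \cite{GBLA}). Khemani, Nandkishore and Sondhi \cite{KNS} argued that this expectation is wrong, because the impurity changes the order of the levels and the adiabatic continuation then moves particles over long distances. They predicted a catastrophe with positive probability for ground states, and with probability one for highly excited states.

For ground states, exponential decay of the typical overlap was observed numerically in \cite{DPLD}. Dietlein, Gebert and M\"uller \cite{DGM} proved, for continuum models with the Fermi energy in the region of localization, that the catastrophe occurs with positive probability. The rigorous results just mentioned all concern ground states. For excited states, numerical work on interacting disordered chains reports an overlap of order $\e^{-\beta L}$ \cite{DLPWD}. We know of no earlier proof of the prediction in \cite{KNS} for excited states of the Anderson model, and of no earlier determination of the rate.

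In this paper we settle both questions. Our main result, Theorem~\ref{thmmain}, says the following. If each level $\lambda_j$ is occupied independently with probability $f(\lambda_j)$, then
\[
-\frac{\log S_L(J)}{L^{d+1}}\;\longrightarrow\;2\int f(E)\pa{1-f(E)}\,\xi(E)\,\bg(E)\,n(E)\,dE
\]
in probability. Here $n$ is the density of states, $\xi$ is the spectral shift function of the impurity, and $\bg(E)\ge0$ is a directional average of the inverse localization length at energy $E$. We do not assume localization. Energies in the absolutely continuous spectrum do not contribute, while a partially occupied band of localized states makes the limit positive with probability one. In that case the overlap is far smaller than that of two random unit vectors in Fock space, which is only exponentially small in the volume $L^d$.

The exponent $d+1$ can be understood from the picture in \cite{KNS}. At localized energies $\xi$ takes the values $0$ and $1$. Where $\xi=1$, the impurity shifts the index of every distant eigenfunction by one. This changes the occupation of $\psi_m$ exactly when one of the indices $m-1,m$ belongs to $J$ and the other does not. There are of the order of $L^d$ such indices. Each of them costs a factor $\abs{\psi_m(0)}$, which is exponentially small in $L$.

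The proof has three ingredients. The first is the product formula for overlaps under rank one perturbations \cite{TO,Ge}. Together with level spacing, it reduces $\log S_L(J)$ to a sum over the indices just described, uniformly in $J$. The second is spectral averaging, which expresses the values $\abs{\psi_m(0)}$ through Green's functions at fixed energy. The third is the existence of an exact decay rate for the Green's function of the torus. For this we follow the subadditive method of first passage percolation \cite{CD}, used by Zerner \cite{Z} for Green's functions below the spectrum. Inside the spectrum there is no positivity, and the triangle inequality holds only up to a random error, as in \cite{De}. The decay rate is only a tool here, and we prove what we need about it. Our results are restricted to a single site impurity, periodic boundary conditions, and noninteracting particles.

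The definitions and results are stated in Section~\ref{secmain}. Section~\ref{secprob} collects the probability estimates we take from the literature. Section~\ref{secprep} contains the deterministic estimate of the overlap, based on the product formula reviewed in Appendix~\ref{appprod}. The decay rates of Green's functions are studied in Section~\ref{secGreen}. Theorem~\ref{thmmain} is proved in Section~\ref{secproof}. Corollary~\ref{cormain}, which describes when the limit is positive, is derived in Section~\ref{seccor}.

\section{Main results}\label{secmain}

We first fix the model.

\begin{definition}\label{defAnd}
The Anderson model is the operator
\begin{equation}
H=-\Delta+V_\omega\quad\text{on}\quad\ell^2(\Z^d),\qquad d\ge1,
\end{equation}
where
\begin{enumerate}
\item $(\Delta\vphi)(x)$ is the sum of $\vphi(y)$ over the nearest neighbors $y$ of $x$;
\item $V_\omega(x)=\omega_x$, and the random variables $\omega_x$ are independent, with a common density $\rho$ that is bounded and compactly supported.
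\end{enumerate}
We fix $\tau>0$ and let $\Pi$ be the orthogonal projection onto $\delta_0$.
\end{definition}

The strength of the disorder is included in $\rho$ and is arbitrary. We use the following notation.

\begin{itemize}
\item $\abs{x}$ is the maximum norm of $x\in\R^d$, and $Q=[-\frac12,\frac12]^d$.

\item For an integer $L\ge5$ we set $\La_L=\Z^d\cap(-\frac L2,\frac L2]^d$ and $N=L^d$. We identify $\La_L$ with the torus $(\Z/L\Z)^d$. We let $H_L$ be the operator on this torus with potential $(\omega_x)_{x\in\La_L}$, and set $H_L'=H_L+\tau\Pi$.

\item $K$ is a compact interval, of length $D\ge1$, that contains the set $[-2d,2d]+\supp\rho+[0,\tau]$. It contains the spectra of all our operators.

\item $G(x,y;z)=\scal{\delta_x,(H-z)^{-1}\delta_y}$, and $G_L$ is the Green's function of $H_L$. Both are symmetric in $x$ and $y$. For real $E$ we write $G(x,y;E)=\lim_{\eps\downarrow0}G(x,y;E+i\eps)$. We let $\cE$ be the set of $E\in\R$ for which all these limits exist and are finite with probability one. By Fubini's theorem $\cE$ has full Lebesgue measure.

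\item $n$ is the density of states, defined by $\E\scal{\delta_0,\vphi(H)\delta_0}=\int\vphi(E)n(E)\,dE$. It satisfies $0\le n\le\norm\rho_\infty$.

\item $\xi=\xi_\omega$ is the spectral shift function of the pair $H$, $H+\tau\Pi$ (see \cite[Chapter~11]{Si}). It takes values in $[0,1]$, vanishes outside $K$, and satisfies
\begin{equation}\label{defxi}
1+\tau G(0,0;z)=\exp\int\frac{\xi(E)}{E-z}\,dE\qquad\text{for}\quad\Im z>0.
\end{equation}
Thus $\xi(E)=\frac1\pi\arg\pa{1+\tau G(0,0;E)}$ for almost every $E$.

\item $C$ denotes a finite constant that depends only on $d$, $\rho$, $\tau$ and $K$, unless other parameters are indicated. It may change from line to line.
\end{itemize}

With probability one the eigenvalues of $H_L$ and $H'_L$ are simple (Lemmas~\ref{lemspacing}, \ref{lemtails} and \ref{lemprod}). We denote the eigensystems by $\set{(\psi_j,\lambda_j)}_{j=1}^N$ and $\set{(\psi'_j,\lambda'_j)}_{j=1}^N$, with increasing eigenvalues and real normalized eigenfunctions.

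\begin{definition}
The overlap associated with $J\subset\set{1,\dots,N}$ is
\begin{equation}
S_L(J)=\abs{\det\pa{\scal{\psi_j,\psi'_k}}_{j,k\in J}},\qquad S_L(\emptyset)=1.
\end{equation}
\end{definition}

The localization length enters through the following proposition, proved in Subsection~\ref{subinf}.

\begin{proposition}\label{propgamma}
For every $E\in\cE$ the limit
\begin{equation}\label{defgamma}
\gamma_E(x)=-\lim_{k\to\infty}\frac1k\,\E\log\abs{G(0,kx;E)},\qquad x\in\Z^d,
\end{equation}
exists and extends to a seminorm on $\R^d$. This seminorm is either a norm or identically zero, and it is a nondecreasing function of the absolute value of each coordinate. For $E\in K\cap\cE$ we have $\gamma_E(u)\le C\abs u$.
\end{proposition}

We put $\gamma_E=0$ for $E\notin\cE$, and define
\begin{equation}
\bg(E)=\int_Q\gamma_E(u)\,du.
\end{equation}
We can now state our main theorem.

\begin{theorem}\label{thmmain}
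Let $H$ be an Anderson model, and let $f\colon\R\to[0,1]$ be continuous. Given $\omega$, let $J_L$ be the random set that contains each $j\in\set{1,\dots,N}$ independently with probability $f(\lambda_j)$. Then, in probability as $L\to\infty$,
\begin{equation}\label{mainlimit}
-\frac{\log S_L(J_L)}{L^{d+1}}\;\longrightarrow\;c_f(\omega):=2\int f(E)\pa{1-f(E)}\,\xi_\omega(E)\,\bg(E)\,n(E)\,dE.
\end{equation}
Moreover, the smallest overlap satisfies, in probability,
\begin{equation}\label{minlimit}
-\frac{\log\min_JS_L(J)}{L^{d+1}}\;\longrightarrow\;\int\xi_\omega(E)\,\bg(E)\,n(E)\,dE.
\end{equation}
\end{theorem}

If $f(E)=(1+\e^{\beta(E-\mu)})^{-1}$, then $J_L$ labels an eigenstate drawn from the grand canonical Gibbs distribution at inverse temperature $\beta<\infty$. For $f\equiv\frac12$ the theorem describes all but a vanishing fraction of the $2^N$ many-fermion eigenstates. Theorem~\ref{thmmain} is proved in Section~\ref{secproof}.

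The next corollary tells when the catastrophe has the full strength $L^{d+1}$.

\begin{corollary}\label{cormain}
Let $c_f$ be as in \eqref{mainlimit}.
\begin{enumerate}
\item If $\int f(1-f)\bg\,n\,dE>0$, then $c_f>0$ with probability one. Otherwise $c_f=0$ with probability one.

\item Let $I$ be an interval with $\int_If(1-f)n\,dE>0$. Suppose that for some $s\in(0,1)$, $m>0$ and $A<\infty$ we have
\begin{equation}\label{FM}
\E\abs{G(0,x;E+i\eps)}^s\le A\e^{-m\abs x}\qquad\text{for all}\quad x\in\Z^d,\ E\in I,\ \eps>0.
\end{equation}
Then $c_f>0$ with probability one.

\item If $\supp\rho$ is an interval and $0<f<1$, then $c_f>0$ with probability one, in every dimension and at every disorder.

\item If $f(1-f)$ vanishes outside an interval in which the spectrum of $H$ is almost surely purely absolutely continuous, then $c_f=0$ with probability one.
\end{enumerate}
\end{corollary}

The bound \eqref{FM} holds at all energies when the disorder is large \cite{AM}. Intervals as in (4) exist for the uniform distribution at weak disorder when $d\ge3$, by \cite{O}. Corollary~\ref{cormain} is proved in Section~\ref{seccor}.

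\section{Probability estimates}\label{secprob}

We use three standard facts. They hold on $\Z^d$, on the torus, and for the restrictions to arbitrary subsets of either.

The first is spectral averaging (\cite{SW}, \cite[Chapter~11]{Si}). If $h\ge0$ is a Borel function of $E$ and of $(\omega_y)_{y\ne x}$, then
\begin{equation}\label{specav}
\E\sum_{m=1}^N\abs{\psi_m(x)}^2h(\lambda_m)\le\norm\rho_\infty\int_K\E\,h(E)\,dE.
\end{equation}
The second is the a priori bound on Green's functions (\cite{AM}, \cite[Chapter~8]{AW}):
\begin{equation}\label{apriori}
\E\abs{G(x,y;z)}^{1/2}\le C\qquad\text{for all}\quad x,y\quad\text{and}\quad\Im z>0.
\end{equation}
By Fatou's lemma it extends to boundary values that exist with probability one. The third is Minami's estimate (\cite{M}, in the form given in \cite{CGK}): if $\nu_I$ is the number of eigenvalues of $H_L$ in an interval $I$, then
\begin{equation}\label{minami}
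\E\,\nu_I(\nu_I-1)\le C\pa{N\abs I}^2.
\end{equation}

The following consequence of \eqref{minami} is obtained by the covering argument of Klein and Molchanov \cite{KM}.

\begin{lemma}\label{lemspacing}
For $0<\delta\le1$ we have
\begin{equation}\label{smallgaps}
\E\,\#\set{m;\ \lambda_{m+1}-\lambda_m<\delta/N}\le C\delta N.
\end{equation}
In particular, the eigenvalues of $H_L$ are simple with probability one, and with probability at least $1-C/N$ we have
\begin{equation}\label{spaced}
\lambda_{m+1}-\lambda_m\ge N^{-3}\qquad\text{for all}\quad1\le m<N.
\end{equation}
\end{lemma}

\begin{proof}
There are at most $CN/\delta$ intervals of length $2\delta/N$ that meet $K$ and have left endpoint in $\frac\delta N\Z$. Two eigenvalues at distance less than $\delta/N$ lie in one of them. Summing \eqref{minami} over these intervals gives \eqref{smallgaps}. The other statements follow by letting $\delta\to0$ and by taking $\delta=N^{-2}$.
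\end{proof}

\section{Preparation for the overlap estimate}\label{secprep}

This section is deterministic. We assume that the eigenvalues of $H_L$ are simple and that $\psi_m(0)\ne0$ for all $m$. By Lemma~\ref{lemprod} we then have
\begin{equation}\label{interlace}
\lambda_1<\lambda_1'<\lambda_2<\dots<\lambda_N<\lambda'_N.
\end{equation}
We set
\begin{equation}
t_m=-\log\abs{\psi_m(0)}\ge0,\qquad a_m=\lambda'_m-\lambda_m,\qquad g_m=\lambda_m-\lambda'_{m-1},
\end{equation}
where $g_m$ is defined for $m\ge2$, and
\begin{equation}
\kappa_1=0,\qquad\kappa_m=\tfrac12\log\pa{1+\frac{a_m}{g_m}}\quad\text{for}\quad2\le m\le N.
\end{equation}
Given $J\subset\set{1,\dots,N}$, we let $\partial J$ be the set of $m\in\set{2,\dots,N}$ such that exactly one of $m-1$ and $m$ belongs to $J$.

\begin{lemma}\label{lemwalls}
Suppose in addition that \eqref{spaced} holds. Then for every $J$ we have
\begin{equation}\label{walls}
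\Bigl\lvert\log S_L(J)+\sum_{m\in\partial J}\kappa_m\Bigr\rvert\le CN\log N.
\end{equation}
Moreover, for $2\le m\le N$ the following holds:
\begin{enumerate}
\item $0\le\kappa_m\le t_m+C\log N$.
\item If $a_m\ge N^{-3}$, then $\abs{\kappa_m-t_m}\le C\log N$.
\item If $g_m\ge N^{-3}$, then $\kappa_m\le C\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta=N^{-3}$. By \eqref{prodformula}, $-2\log S_L(J)$ is the sum of the positive numbers
\begin{equation}
W_{jk}=\int_{\lambda_j}^{\lambda_j'}\int_{\lambda_k}^{\lambda_k'}\frac{dt\,ds}{(t-s)^2}
=\log\frac{(\lambda_k-\lambda_j)(\lambda'_k-\lambda'_j)}{(\lambda_k-\lambda'_j)(\lambda'_k-\lambda_j)}
\end{equation}
over the pairs $j<k$ with exactly one member in $J$. For $j\le N-2$ we have
\begin{equation}
\sum_{k\ge j+2}W_{jk}\le\int_{\lambda_j}^{\lambda'_j}\frac{ds}{\lambda_{j+2}-s}
=\log\frac{\lambda_{j+2}-\lambda_j}{\lambda_{j+2}-\lambda'_j}\le\log\frac D\eta,
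\end{equation}
because $\lambda'_j<\lambda_{j+1}$. For adjacent indices,
\begin{equation}
W_{m-1,m}=2\kappa_m+\log\frac{\lambda_m-\lambda_{m-1}}{\lambda'_m-\lambda_{m-1}},
\end{equation}
and the last quotient lies in $[\eta/D,1]$. This proves \eqref{walls}.

By \eqref{residue} we have
\begin{equation}
\tau\abs{\psi_m(0)}^2=a_m\prod_{k<m}\frac{\lambda_m-\lambda'_k}{\lambda_m-\lambda_k}\prod_{k>m}\frac{\lambda'_k-\lambda_m}{\lambda_k-\lambda_m}.
\end{equation}
In the first product all factors are less than $1$, and the one with $k=m-1$ is at most $g_m/\eta$. Using $\lambda'_k<\lambda_{k+1}$ for $k<m-1$ and telescoping, we see that this product is at least $g_m/D$. In the same way, the second product lies in $[1,D/\eta]$. Hence
\begin{equation}\label{tag}
\abs{2t_m+\log a_m+\log g_m}\le C\log N.
\end{equation}
Since $a_m,g_m\le D$, we also have
\begin{equation}\label{kappabounds}
\log a_m-\log g_m\le2\kappa_m\le\log(2D)-\log g_m.
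\end{equation}
The upper bound in \eqref{kappabounds} gives (3), and together with \eqref{tag} and $a_m\le D$ it gives (1). The lower bound and \eqref{tag} give $\kappa_m\ge t_m+\log a_m-C\log N$, which with (1) yields (2).
\end{proof}

\section{Decay rates of Green's functions}\label{secGreen}

We write $X(x,y;z)=-\log\abs{G(x,y;z)}$ and $X_L(x,y;z)=-\log\abs{G_L(x,y;z)}$. We omit $z$ when it is fixed.

\subsection{A triangle inequality}

The next lemma is stated for $X$, with $\Im z>0$ or $z\in\cE$. It also holds for $X_L$, with $\Im z\ge0$ and the distance of the torus. The proof is the same, and the constants do not depend on $L$.

\begin{lemma}\label{lemtriangle}
The following holds.
\begin{enumerate}
\item For every $p\in[1,\infty)$ we have $\norm{X(x,y)}_{L^p(\P)}\le C_p\pa{1+\dist(x,y)}$, with $C_p$ uniform for $z$ in bounded sets. In particular, $G(x,y;z)\ne0$ with probability one. The negative part of $X(x,y)$ is bounded in $L^p(\P)$ uniformly in $x,y,z$.
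\item For all sites $x,y,v$ we have
\begin{equation}\label{triangle}
X(x,v)\le X(x,y)+X(y,v)+Y(x,y,v),
\end{equation}
where $Y(x,y,v)\ge0$ and $\P\set{Y(x,y,v)>t}\le8\norm\rho_\infty\e^{-t}$ for $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat $\Im z>0$, since the bounds pass to almost sure limits. The statement about the negative part follows from \eqref{apriori}.

Fix all potentials except $u=\omega_y$. By the Schur complement formula there are numbers $\sigma,p_1,p_2,A$, independent of $u$, such that
\begin{equation}
G(x,y)=\frac{p_1}{u-\sigma},\qquad G(y,v)=\frac{p_2}{u-\sigma},\qquad G(x,v)=A+\frac{p_1p_2}{u-\sigma}.
\end{equation}
If $p_1p_2\ne0$, then
\begin{equation}
\frac{G(x,y)G(y,v)}{G(x,v)}=\frac1{u-\sigma}-\frac1{u-\sigma+p_1p_2/A},
\end{equation}
where the last term is absent when $A=0$. The right side exceeds $\e^t$ in absolute value only if $u$ is within $2\e^{-t}$ of one of two points. If $p_1p_2=0$, then $G(x,y)G(y,v)=0$. In all cases
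\begin{equation}\label{supermult}
\P\set{\abs{G(x,y)G(y,v)}>\e^t\abs{G(x,v)}}\le8\norm\rho_\infty\e^{-t}.
\end{equation}

Next we bound $\abs{G(x,y)}$ from below when $x$ and $y$ are neighbors. Let $B$ consist of $x$, $y$ and all their neighbors. The restriction of $G$ to $B$ is the matrix $(\diag(\omega_B)-M)^{-1}$, where $M$ does not depend on $\omega_B$. Each entry of $M$ is an entry of $z+\Delta$ plus a sum of boundedly many values of the Green's function of the complement of $B$. No such values occur in the rows of $x$ and $y$, so $M(x,y)=1$. By Cramer's rule $G(x,y)=P_1/P_2$, where $P_2$ is the determinant and $P_1$ is a cofactor.

By \eqref{apriori} we have $\P\set{\abs{P_2}>t}\le Ct^{-c}$ for some $c>0$, uniformly for bounded $z$. The cofactor $P_1$ is affine in each of the $k=\abs B-2$ variables $\omega_v$, $v\in B\setminus\set{x,y}$, and the coefficient of their product is $\pm1$. For complex numbers $q_0,q_1$ we have $\P\set{\abs{q_1\omega_v+q_0}<t\abs{q_1}}\le2\norm\rho_\infty t$. Applying this $k$ times gives $\P\set{\abs{P_1}<t^k}\le2k\norm\rho_\infty t$. Hence $X(x,y)$ has exponential tails. The same holds for $X(x,x)$, by \eqref{apriori}, because $G(x,x)^{-1}$ is $\omega_x-z$ minus a sum of values of the Green's function of the complement of $x$.

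Using \eqref{supermult} along a shortest path, we conclude that all $G(x,y)$ are nonzero with probability one. Now (2) follows from \eqref{supermult}, with $Y(x,y,v)$ the positive part of $X(x,v)-X(x,y)-X(y,v)$. Summing \eqref{triangle} along a shortest path gives (1).
\end{proof}

By Lemma~\ref{lemtriangle} and translation invariance, there is a constant $C_0$, independent of $z$ and $L$, such that the functions
\begin{equation}\label{defb}
b_z(x)=\E X(0,x;z)+C_0\qquad\text{and}\qquad b^L_z(x)=\E X_L(0,x;z)+C_0
\end{equation}
are nonnegative and subadditive in $x$.

\subsection{Infinite volume}\label{subinf}

\begin{proof}[Proof of Proposition~\ref{propgamma}]
By subadditivity the limit $\gamma_E(x)=\lim_kb_E(kx)/k$ exists. It is nonnegative, subadditive, and homogeneous under multiplication by positive integers. By Lemma~\ref{lemtriangle}(1) it is bounded by a constant times $\abs x$, uniformly for $E\in K\cap\cE$. It is also invariant under reflections and permutations of the coordinates. Hence it extends to a seminorm on $\R^d$ with the same symmetries.

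A convex function that is even in each coordinate is nondecreasing in the absolute value of each coordinate. In particular $\gamma_E(u)\ge\gamma_E(e_1)\abs u$, where $e_1$ is the first unit vector. Also $\gamma_E(u)\le d\,\gamma_E(e_1)\abs u$. So $\gamma_E$ is a norm if $\gamma_E(e_1)>0$, and is zero otherwise.
\end{proof}

\begin{lemma}\label{lemshape}
Let $E\in\cE$ and $\delta>0$. With probability tending to $1$ as $L\to\infty$,
\begin{equation}\label{shape}
\abs{G(y,v;E)}\le\e^{-\gamma_E(v-y)+\delta L}\qquad\text{for all}\quad y,v\in\La_L.
\end{equation}
\end{lemma}

\begin{proof}
In this proof the constants may depend on $E$. We first show that
\begin{equation}\label{L1ray}
\E\abs{X(0,kx)-k\gamma_E(x)}=o(k)\qquad\text{for each}\quad x\in\Z^d.
\end{equation}
We may assume $x\ne0$. Fix $r\in\N$ and let $q=\lfloor k/r\rfloor$. By \eqref{triangle},
\begin{equation}
X(0,kx)\le\sum_{i=0}^{q-1}X(irx,(i+1)rx)+X(qrx,kx)+\sum_{i=1}^qY_i,
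\end{equation}
where $Y_i\ge0$ and $\E Y_i\le C$. The terms of the first sum form a stationary ergodic sequence. By the $L^1$ ergodic theorem,
\begin{equation}
\limsup_{k\to\infty}\E\pa{\frac{X(0,kx)}k-\frac{\E X(0,rx)}r}_+\le\frac Cr.
\end{equation}
Letting $r\to\infty$, we get $\E(X(0,kx)/k-\gamma_E(x))_+\to0$. Since $\E X(0,kx)/k\to\gamma_E(x)$, this gives \eqref{L1ray}.

We now use chaining. Fix $0<\eps<\frac14$, and for large $L$ choose $m$ with $\eps L/2<2^m\le\eps L$. For $y\in\La_L$ and $0\le k\le m$, let $y_k$ be the point of $2^k\Z^d$ obtained by rounding each coordinate of $y$ down. All these points lie in $[-L,L]^d$. Let $Y^*$ be the maximum of $Y$ over all triples of sites in this cube. By Lemma~\ref{lemtriangle}(2) we have $\E Y^*\le C\log L$.

For fixed $k$ there are at most $C(L/2^k)^d$ pairs $(y_k,y_{k+1})$, and $\abs{y_k-y_{k+1}}\le2^k$. Lemma~\ref{lemtriangle}(1) with $p=2d$ gives
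\begin{equation}
\E\max_{y\in\La_L}\abs{X(y_k,y_{k+1})}\le C(L/2^k)^{1/2}\,2^k.
\end{equation}
Summing over $k<m$ and using \eqref{triangle}, we find that $Z=\max_yX(y_m,y)_+$ satisfies $\E Z\le C\sqrt\eps L+C(\log L)^2$. Two more applications of \eqref{triangle} give
\begin{equation}
\gamma_E(v-y)-X(y,v)\le\abs{\gamma_E(v_m-y_m)-X(y_m,v_m)}+2Z+2Y^*+C\eps L.
\end{equation}
The points $2^{-m}y_m$ and $2^{-m}v_m$ range over a finite set that depends only on $\eps$ and $d$. By \eqref{L1ray}, the maximum of the first term on the right has expectation $o(L)$. Since $\eps$ is arbitrary, we conclude that
\begin{equation}
\E\max_{y,v\in\La_L}\pa{\gamma_E(v-y)-X(y,v)}_+=o(L).
\end{equation}
The lemma follows from Markov's inequality.
\end{proof}

For a finite set $B\subset\Z^d$, let $\partial_{\mathrm e}B$ be the set of pairs $(v,v')$ of neighbors with $v\in B$ and $v'\notin B$.

\begin{lemma}\label{lemreal}
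If $E\in\cE$ and $\gamma_E$ is a norm, then $G(0,0;E)$ is real with probability one. Consequently, with probability one, $\xi(E)\in\set{0,1}$ for almost every $E$ with $\bg(E)>0$.
\end{lemma}

\begin{proof}
The function $g=G(0,\cdot\,;E)$ satisfies $(H-E)g=\delta_0$ pointwise. We multiply by $\overline g$, sum over $B=\set{v;\ \abs v\le L/4}$, and take imaginary parts. This gives
\begin{equation}
\Im g(0)=\sum_{(v,v')\in\partial_{\mathrm e}B}\Im\pa{\overline{g(v)}g(v')}.
\end{equation}
By Lemma~\ref{lemshape} the right side tends to $0$ in probability. The second statement follows from Fubini's theorem and the formula for $\xi$ after \eqref{defxi}.
\end{proof}

\subsection{The torus}

At energies where $\gamma_E=0$ we cannot expect $G_L(x,y;E)$ to be close to $G(x,y;E)$. Nevertheless, after an integration over the energy the two functions have the same decay rate.

\begin{proposition}\label{proptorus}
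We have
\begin{equation}\label{torus}
\lim_{L\to\infty}\ \max_{x\in\La_L}\ \frac1L\int_K\E\abs{X_L(0,x;E)-\gamma_E(x)}\,dE=0.
\end{equation}
\end{proposition}

\begin{proof}
By compactness it suffices to consider a sequence $x_L\in\La_L$ with $x_L/L\to u\in Q$. We will prove
\begin{equation}\label{upper}
\limsup_{L\to\infty}\frac1L\int_K\E X_L(0,x_L;E)\,dE\le\int_K\gamma_E(u)\,dE,
\end{equation}
and, for every $E\in K\cap\cE$,
\begin{equation}\label{lower}
\pa{\gamma_E(u)-\tfrac1LX_L(0,x_L;E)}_+\to0\qquad\text{in probability}.
\end{equation}
By Lemma~\ref{lemtriangle}(1), the left side of \eqref{lower} is bounded in $L^2(\P)$, uniformly in $E$. So it tends to $0$ in $L^1(\P\otimes dE)$. Together with \eqref{upper}, this gives \eqref{torus}.

\smallskip
\emph{Proof of \eqref{upper}.} Fix $v\in\Z^d$. The function $z\mapsto G_L(0,v;z)$ is rational and has only real poles. If $P_z$ is the Poisson kernel of the upper half plane, then $\log\abs{z-w}\le\int P_z(E)\log\abs{E-w}\,dE$ for all $w\in\C$, with equality for real $w$. Factoring $G_L(0,v;z)$ and taking expectations, we obtain
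\begin{equation}\label{poisson}
\int P_z(E)\,b^L_E(v)\,dE\le b^L_z(v)\qquad\text{for}\quad\Im z>0.
\end{equation}
Let $K_\eps$ be the $\sqrt\eps$-neighborhood of $K$. For $E\in K$ we have $\int_{K_\eps}P_{E'+i\eps}(E)\,dE'\ge1-\sqrt\eps$. Since $b^L_E\ge0$, integrating \eqref{poisson} gives
\begin{equation}
(1-\sqrt\eps)\int_Kb^L_E(v)\,dE\le\int_{K_\eps}b^L_{E'+i\eps}(v)\,dE'.
\end{equation}
We have $G_L(0,v;z)\to G(0,v;z)$ for $\Im z>0$, and $G(0,v;E+i\eps)\to G(0,v;E)$ almost surely for $E\in\cE$. By Lemma~\ref{lemtriangle}(1) the logarithms are uniformly integrable. Letting $L\to\infty$ and then $\eps\to0$, we get
\begin{equation}\label{fixedv}
\limsup_{L\to\infty}\int_Kb^L_E(v)\,dE\le\int_Kb_E(v)\,dE.
\end{equation}

Now let $r\in\N$ and write $x_L=\lfloor L/r\rfloor v+x'$, so that $\abs{x'}\le L\abs{u-v/r}+o(L)$. By subadditivity and Lemma~\ref{lemtriangle}(1),
\[
b^L_E(x_L)\le\lfloor L/r\rfloor\, b^L_E(v)+C(1+\abs{x'}).
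\]
Hence the left side of \eqref{upper} is at most $\frac1r\int_Kb_E(v)\,dE+C\abs{u-v/r}$. We replace $(v,r)$ by $(kv,kr)$ and let $k\to\infty$, using dominated convergence. Letting $v/r\to u$ then gives \eqref{upper}.

\smallskip
\emph{Proof of \eqref{lower}.} If $\gamma_E=0$, the claim follows from \eqref{apriori}. Suppose that $\gamma=\gamma_E$ is a norm. Fix $r>0$ so small that, for large $L$, the set
\begin{equation}
B(y)=\set{v\in\Z^d;\ \gamma(v-y)\le rL}
\end{equation}
and its neighbors lie within distance $L/4$ of $y$. Fix $0<\delta<r/2$.

Let $\omega^L$ be the periodic extension of $(\omega_x)_{x\in\La_L}$. For each $a\in\Z^d$, the restriction of $\omega^L$ to $a+\La_L$ consists of independent variables with density $\rho$. On an enlarged probability space we complete it to such a family on all of $\Z^d$, and we let $G^{(a)}$ be the corresponding Green's function at energy $E$. We do this for the $4^d$ points $a$ with coordinates in $\set{\lfloor iL/4\rfloor;\ i=0,1,2,3}$. Let $\vphi$ be the periodic extension of $G_L(\cdot\,,x_L;E)$. By Lemma~\ref{lemshape} and \eqref{apriori}, with probability tending to $1$ each $G^{(a)}$ satisfies \eqref{shape} on $a+\La_L$, and $\max\abs\vphi\le N^3$. We work on this event.

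Set
\begin{equation}
\ell(y)=\min_{k\in\Z^d}\gamma(x_L+Lk-y).
\end{equation}
This function is periodic, and $\ell(0)=\gamma(x_L)$ by the monotonicity in Proposition~\ref{propgamma}. Suppose $\ell(y)>rL$. After a translation by an element of $L\Z^d$, we may assume that $y$ is within distance $L/8+1$ of one of the points $a$. Then $B(y)$ and its neighbors lie in $a+\La_L$. Moreover $(-\Delta+\omega^L-E)\vphi=0$ on $B(y)$, because $B(y)$ contains no translate of $x_L$. Green's formula gives
\begin{equation}
\vphi(y)=\sum_{(v,v')\in\partial_{\mathrm e}B(y)}\pa{G^{(a)}(y,v)\vphi(v')-G^{(a)}(y,v')\vphi(v)}.
\end{equation}
In this sum $\gamma(v-y)$ and $\gamma(v'-y)$ differ from $rL$ by at most $C$. So for large $L$ there is a site $y'$ with
\begin{equation}
\abs{\vphi(y)}\le\e^{-(r-2\delta)L}\abs{\vphi(y')}\qquad\text{and}\qquad\ell(y')\ge\ell(y)-rL-C.
\end{equation}
Starting from $y=0$, we can use this estimate at least $\frac{\gamma(x_L)}{rL+C}-1$ times. Therefore
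\begin{equation}
X_L(0,x_L;E)\ge(r-2\delta)L\pa{\frac{\gamma(x_L)}{rL+C}-1}-3\log N.
\end{equation}
We divide by $L$ and let $L\to\infty$, then $\delta\to0$, and then $r\to0$. This proves \eqref{lower}.
\end{proof}

\section{Asymptotics of the overlap}\label{secproof}

In this section we prove Theorem~\ref{thmmain}. We first find the asymptotic distribution of the numbers $t_m$, and then that of the numbers $\kappa_m$.

\subsection{Eigenfunctions at the impurity}

\begin{lemma}\label{lemtails}
We have
\begin{equation}\label{second}
\E\sum_{m=1}^Nt_m^2\le CNL^2.
\end{equation}
In particular, with probability one $\psi_m(0)\ne0$ for all $m$. For every bounded Borel function $\vphi$ on $K$,
\begin{equation}\label{tlimit}
\frac1{NL}\sum_{m=1}^Nt_m\vphi(\lambda_m)\to\int_K\vphi(E)\bg(E)n(E)\,dE\qquad\text{in probability}.
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\La_L\setminus\set0$, let $H_L^x$ be the restriction of $H_L$ to the complement of $x$. For $E\notin\sigma(H^x_L)$ set
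\begin{equation}
\alpha_x(E)=\scal{\delta_0,(H_L^x-E)^{-1}\Delta\delta_x}\qquad\text{and}\qquad h_x(E)=-\log\abs{\alpha_x(E)}.
\end{equation}
We also set $\alpha_0=1$ and $h_0=0$. These functions do not depend on $\omega_x$.

If $(H_L-E)\psi$ vanishes outside $x$ and $E\notin\sigma(H_L^x)$, then $\psi(0)=\alpha_x(E)\psi(x)$. Applying this to $\psi=G_L(\cdot\,,x;E)$ we get, for all but finitely many $E$,
\begin{equation}\label{hX}
h_x(E)=X_L(0,x;E)-X_L(x,x;E).
\end{equation}
By \eqref{specav}, with probability one $\lambda_m\notin\sigma(H^x_L)$ whenever $\psi_m(x)\ne0$. For such $x$ we therefore have $t_m=h_x(\lambda_m)-\log\abs{\psi_m(x)}$. We average this identity with the weights $\abs{\psi_m(x)}^2$. The entropy of these weights lies between $0$ and $\log N$, so
\begin{equation}\label{entropy}
t_m=\sum_x\abs{\psi_m(x)}^2h_x(\lambda_m)+r_m,\qquad0\le r_m\le\tfrac12\log N.
\end{equation}
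By Jensen's inequality, \eqref{specav}, \eqref{hX} and Lemma~\ref{lemtriangle}(1),
\begin{equation}
\E\sum_mt_m^2\le2\norm\rho_\infty\sum_x\int_K\E\,h_x(E)^2\,dE+N(\log N)^2\le CNL^2.
\end{equation}
This is \eqref{second}. In the same way, using Proposition~\ref{proptorus},
\begin{multline}
\E\sum_{m,x}\abs{\psi_m(x)}^2\abs{h_x(\lambda_m)-\gamma_{\lambda_m}(x)}\\
\le\norm\rho_\infty\sum_x\int_K\E\abs{h_x(E)-\gamma_E(x)}\,dE=o(NL).
\end{multline}
In view of \eqref{entropy}, it remains to show that
\begin{equation}\label{equi}
\frac1N\sum_{x\in\La_L}\scal{\delta_x,F(H_L,x/L)\delta_x}\to\int_K\int_QF(E,u)\,n(E)\,du\,dE\quad\text{in}\quad L^1(\P)
\end{equation}
for $F(E,u)=\vphi(E)\gamma_E(u)$.

Suppose first that $F(E,u)=p(E)q(u)$, with $p$ a polynomial and $q$ continuous. The random variables $\scal{\delta_x,p(H_L)\delta_x}$ are bounded and have a bounded range of dependence. For large $L$ their mean is $\int p\,n\,dE$. So \eqref{equi} follows by computing the variance.

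Linear combinations of such functions are dense in $L^1(K;C(Q))$, whose norm is $\int_K\max_u\abs{F(E,u)}\,dE$. By \eqref{specav}, both sides of \eqref{equi} are bounded in $L^1(\P)$ by $\norm\rho_\infty$ times this norm. Hence \eqref{equi} holds for all $F\in L^1(K;C(Q))$. By Proposition~\ref{propgamma}, the function $\vphi(E)\gamma_E(u)$ belongs to this space.
\end{proof}

\subsection{The role of the spectral shift function}

\begin{proposition}\label{propkappa}
For every continuous function $\vphi$ on $K$,
\begin{equation}\label{kappalimit}
\frac1{NL}\sum_{m=1}^N\kappa_m\vphi(\lambda_m)\to\int_K\vphi(E)\xi(E)\bg(E)n(E)\,dE\qquad\text{in probability}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\abs\vphi\le1$. Let $\xi_L$ be the indicator function of $\bigcup_m(\lambda_m,\lambda'_m)$. By \eqref{secular},
\begin{equation}
1+\tau G_L(0,0;z)=\exp\int\frac{\xi_L(E)}{E-z}\,dE\qquad\text{for}\quad\Im z>0.
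\end{equation}
The left side converges to $1+\tau G(0,0;z)$. Comparing with \eqref{defxi}, we see that with probability one $\xi_L\to\xi$ in the weak$^*$ topology of $L^\infty(K)$. For $i=0,1$ let
\begin{equation}
A_i=\set{E\in K;\ \bg(E)>0\ \text{and}\ \xi(E)=i}.
\end{equation}
By Lemma~\ref{lemreal}, $\bg$ vanishes almost everywhere on $K\setminus(A_0\cup A_1)$. Weak$^*$ convergence gives
\begin{equation}\label{strong}
\int_{A_1}(1-\xi_L)\,dE\to0\qquad\text{and}\qquad\int_{A_0}\xi_L\,dE\to0.
\end{equation}

Fix $0<\delta<1$. Choose disjoint sets $U_0$ and $U_1$, each a finite union of intervals with rational endpoints, such that $\abs{U_i\triangle A_i}\le\delta^2$. We choose them as measurable functions of $\omega$, independently of $L$. Let $B$ be the set of indices $m$ for which at least one of the following holds:
\begin{enumerate}
\item[(a)] $m\in\set{1,N}$, or another eigenvalue of $H_L$ is at distance less than $\delta/N$ from $\lambda_m$;
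\item[(b)] $\lambda_m\in U_1$ and $a_m<\frac\delta{2N}$;
\item[(c)] $\lambda_m\in U_0$ and $g_m<\frac\delta{2N}$.
\end{enumerate}
We claim that
\begin{equation}\label{sizeB}
\limsup_{L\to\infty}\frac{\E\abs B}N\le C\delta.
\end{equation}

The indices in (a) are controlled by \eqref{smallgaps}. If $m$ satisfies (b) but not (a), then $\xi_L=0$ on the interval $(\lambda_m+\frac\delta{2N},\lambda_m+\frac\delta N)$. These intervals are disjoint. They are contained in $U_1$, with at most one exception for each endpoint of $U_1$. By \eqref{strong}, the number of such $m$ is therefore at most
\begin{equation}
\frac{2N}\delta\int_{U_1}(1-\xi_L)\,dE+O(1)\le2\delta N+o(N).
\end{equation}
If $m$ satisfies (c) but not (a), then $\xi_L=1$ on $(\lambda_m-\frac\delta N,\lambda_m-\frac\delta{2N})$, and the same count applies. Since $\abs B\le N$, Fatou's lemma gives \eqref{sizeB}.

Suppose now that \eqref{spaced} holds, and that $L$ is so large that $\frac\delta{2N}\ge N^{-3}$. We apply Lemma~\ref{lemwalls}. We use part (2) if $m\notin B$ and $\lambda_m\in U_1$, part (3) if $m\notin B$ and $\lambda_m\in U_0$, and part (1) for all other $m$. This gives
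\begin{multline}\label{compare}
\Bigl\lvert\sum_m\kappa_m\vphi(\lambda_m)-\sum_{m;\ \lambda_m\in U_1}t_m\vphi(\lambda_m)\Bigr\rvert\\
\le\sum_{m\in B}t_m+\sum_{m;\ \lambda_m\notin U_0\cup U_1}t_m+CN\log N.
\end{multline}
By the Cauchy--Schwarz inequality, \eqref{second} and \eqref{sizeB}, for large $L$ we have
\begin{equation}
\E\sum_{m\in B}t_m\le\pa{\E\abs B}^{1/2}\Bigl(\E\sum_mt_m^2\Bigr)^{1/2}\le C\sqrt\delta\,NL.
\end{equation}
The pair $(U_0,U_1)$ takes only countably many values, so \eqref{tlimit} can be applied to the other two sums of $t_m$ in \eqref{compare}. After division by $NL$, they converge in probability to
\begin{equation}
\int_{U_1}\vphi\,\bg\,n\,dE=\int_K\vphi\,\xi\,\bg\,n\,dE+O(\delta^2)
\quad\text{and}\quad
\int_{K\setminus(U_0\cup U_1)}\bg\,n\,dE=O(\delta^2),
\end{equation}
with deterministic constants in the error terms. The probability of \eqref{spaced} tends to $1$, and $\delta$ is arbitrary. This proves \eqref{kappalimit}.
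\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thmmain}]
Note that $L^{d+1}=NL$. By Lemmas~\ref{lemspacing}, \ref{lemwalls} and \ref{lemtails}, with probability tending to $1$ we have
\begin{equation}\label{reduce}
\max_J\Bigl\lvert\frac{\log S_L(J)}{NL}+\frac1{NL}\sum_{m\in\partial J}\kappa_m\Bigr\rvert\le\frac{C\log N}L.
\end{equation}
The $\kappa_m$ are nonnegative, and $\partial J=\set{2,\dots,N}$ when $J$ is the set of even indices. So \eqref{minlimit} follows from Proposition~\ref{propkappa} with $\vphi=1$.

We turn to \eqref{mainlimit}. By Lemma~\ref{lemwalls}(1) and \eqref{second}, the random variables
\begin{equation}
M_L=\frac1{NL^2}\sum_m\kappa_m^2
\end{equation}
are bounded in probability. Given $\omega$, the events $\set{m\in\partial J_L}$ and $\set{m'\in\partial J_L}$ are independent when $\abs{m-m'}\ge2$. Hence the conditional variance of $\frac1{NL}\sum_{m\in\partial J_L}\kappa_m$ is at most $3M_L/N$, which tends to $0$ in probability. The conditional mean is $\frac1{NL}\sum_{m\ge2}p_m\kappa_m$, where
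\begin{equation}
p_m=f(\lambda_{m-1})\pa{1-f(\lambda_m)}+f(\lambda_m)\pa{1-f(\lambda_{m-1})}.
\end{equation}
Let $\vphi=2f(1-f)$. Then $\abs{p_m-\vphi(\lambda_m)}\le\abs{f(\lambda_m)-f(\lambda_{m-1})}$, so
\begin{equation}
\frac1{NL}\sum_{m\ge2}\abs{p_m-\vphi(\lambda_m)}\kappa_m\le M_L^{1/2}\Bigl(\frac1N\sum_{m\ge2}\abs{f(\lambda_m)-f(\lambda_{m-1})}^2\Bigr)^{1/2}.
\end{equation}
For each $\eps>0$, at most $D/\eps$ of the spacings $\lambda_m-\lambda_{m-1}$ exceed $\eps$. Since $f$ is uniformly continuous on $K$, the last factor tends to $0$. Now \eqref{mainlimit} follows from \eqref{reduce} and Proposition~\ref{propkappa}.
\end{proof}

\section{Deriving the catastrophe}\label{seccor}

We use two known results. The first is the Birman--Solomyak formula (see \cite[Chapter~11]{Si}): for every Borel set $B$,
\begin{equation}\label{BS}
\int_B\xi(E)\,dE=\int_0^\tau\scal{\delta_0,\mathbf 1_B(H+\theta\Pi)\delta_0}\,d\theta.
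\end{equation}
The second is a theorem of Jak\v{s}i\'c and Last \cite{JL}: for the Anderson model on $\Z^d$ with an absolutely continuous single site distribution, the spectral measures of the vectors $\delta_x$, $x\in\Z^d$, are mutually equivalent with probability one.

\begin{proof}[Proof of Corollary~\ref{cormain}]
Let $B$ be the set of energies at which $f(1-f)\bg\,n>0$. If $\abs B=0$, then $c_f=0$. Suppose $\abs B>0$. Then $\E\scal{\delta_0,\mathbf 1_B(H)\delta_0}=\int_Bn\,dE>0$, so $\mathbf 1_B(H)\ne0$ with probability one, by ergodicity. By \cite{JL} we get $\scal{\delta_0,\mathbf 1_B(H)\delta_0}>0$ with probability one.

By Fubini's theorem, for almost every $(\omega_y)_{y\ne0}$ this inequality holds for Lebesgue almost every value of $\omega_0$ in $\set{\rho>0}$. With probability one, $\omega_0$ is a density point of $\set{\rho>0}$. Hence the integrand in \eqref{BS} is positive on a set of $\theta$ of positive measure. So $\int_B\xi\,dE>0$, which gives $c_f>0$. This proves (1).

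Suppose that \eqref{FM} holds. By Fatou's lemma and Jensen's inequality, for $E\in I\cap\cE$ we have
\[
\E\log\abs{G(0,x;E)}\le\tfrac1s\pa{\log A-m\abs x}.
\]
Thus $\gamma_E(u)\ge\frac ms\abs u$, and (2) follows from (1).

If $\supp\rho$ is an interval, then \eqref{FM} holds on $I=[E_0,E_0+\delta]$ for some $\delta>0$, where $E_0$ is the bottom of the almost sure spectrum \cite[Section~7]{St}. The support of the measure $n(E)\,dE$ is the almost sure spectrum, so $\int_In\,dE>0$. Hence (3) follows from (2).

Finally, on an interval of purely absolutely continuous spectrum we have $n(E)=\frac1\pi\E\Im G(0,0;E)$ for almost every $E$. By Lemma~\ref{lemreal}, $\bg\,n$ vanishes almost everywhere on that interval. This proves (4).
\end{proof}

\appendix

\section{The product formula for overlaps}\label{appprod}

The following formula is known, at least when $J$ is an initial segment \cite{TO,Ge}. The usual proof works for every $J$, and we include it.

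\begin{lemma}\label{lemprod}
Suppose that the eigenvalues of $H_L$ are simple and that $\psi_j(0)\ne0$ for all $j$. Then \eqref{interlace} holds, and
\begin{equation}\label{residue}
\tau\abs{\psi_j(0)}^2=\frac{\prod_k\abs{\lambda'_k-\lambda_j}}{\prod_{k\ne j}\abs{\lambda_k-\lambda_j}},\qquad
\tau\abs{\psi'_j(0)}^2=\frac{\prod_k\abs{\lambda_k-\lambda'_j}}{\prod_{k\ne j}\abs{\lambda'_k-\lambda'_j}}.
\end{equation}
For every $J\subset\set{1,\dots,N}$ we have
\begin{equation}\label{prodformula}
S_L(J)^2=\prod_{j\in J}\prod_{k\notin J}\frac{\abs{\lambda'_k-\lambda_j}\abs{\lambda_k-\lambda'_j}}{\abs{\lambda_k-\lambda_j}\abs{\lambda'_k-\lambda'_j}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\Pi$ has rank one,
\begin{equation}\label{secular}
\prod_{k=1}^N\frac{\lambda'_k-z}{\lambda_k-z}=\frac{\det(H'_L-z)}{\det(H_L-z)}=1+\tau G_L(0,0;z)=1+\tau\sum_{j=1}^N\frac{\abs{\psi_j(0)}^2}{\lambda_j-z}.
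\end{equation}
The right side increases from $-\infty$ to $+\infty$ between consecutive poles, and from $-\infty$ to $1$ to the right of $\lambda_N$. This gives \eqref{interlace}. Taking residues gives the first identity in \eqref{residue}. The second follows by exchanging the roles of $H_L$ and $H'_L$.

The eigenvalue equations give $(\lambda'_k-\lambda_j)\scal{\psi_j,\psi'_k}=\tau\psi_j(0)\psi'_k(0)$. By Cauchy's determinant formula,
\begin{equation}
S_L(J)^2=\prod_{j\in J}\tau^2\abs{\psi_j(0)}^2\abs{\psi'_j(0)}^2\cdot
\frac{\prod_{j,k\in J,\ j\ne k}\abs{\lambda_k-\lambda_j}\abs{\lambda'_k-\lambda'_j}}{\prod_{j,k\in J}\abs{\lambda'_k-\lambda_j}^2}.
\end{equation}
When we insert \eqref{residue}, all factors with both indices in $J$ cancel. What remains is \eqref{prodformula}.
\end{proof}

\end{document}
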